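# Precoloring extension in minor-closed classes, and two conjectures on weak diameter choosability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crouch and Liu proved that graphs excluding a fixed minor are 3-choosable with bounded weak diameter. We prove that in such graphs *every* precoloring of bounded weak diameter extends, from arbitrary lists of size three, to a coloring of bounded weak diameter. We also settle both conjectures of their paper. Graphs of bounded layered treewidth and bounded degree are 3-choosable with bounded clustering. Without the degree bound, the weak diameter version fails already for layered treewidth 3.

## 1. Introduction

Graphs are finite and simple, and colorings need not be proper. Write $\operatorname{diam}_G S$ for the largest distance in $G$ between two vertices of $S$. A (partial) coloring has *weak diameter* at most $N$ if $\operatorname{diam}_G K\le N$ for every monochromatic component $K$. It has *clustering* at most $N$ if $|K|\le N$ for every such $K$.

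A *layering* is an ordered vertex partition in which every edge lies within one layer or joins consecutive layers. A graph has *layered treewidth* at most $w$ if it has a layering and a tree-decomposition such that each bag has at most $w$ vertices in each layer. The power $G^r$ joins vertices at distance at most $r$ in $G$.

### Previous results

Bonamy et al. [1] proved that $H$-minor-free graphs and graphs of bounded layered treewidth are 3-colorable with bounded weak diameter. Dvořák and Norin [7] proved the list version for graphs on a fixed surface. To my knowledge, the strongest known list results are those of Crouch and Liu [2]:

* For every $H$, the $H$-minor-free graphs are 3-choosable with bounded weak diameter [2, Theorem 1.2].
* If $H$ is **planar**, so that the treewidth is bounded, every precoloring of bounded weak diameter extends, even from lists of size two [2, Theorem 1.4].

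For unbounded treewidth, the related extension results concern boundedly many precolored vertices, or vertices close to a bounded set [2, 6].

Crouch and Liu conjectured that graphs of bounded layered treewidth are 3-choosable with bounded clustering when the degree is bounded [2, Conjecture 6.1], and with bounded weak diameter in general [2, Conjecture 6.2]. The non-list version of the first conjecture is proved in [3, 10].

### New results

**Theorem 1.** For every graph $H$ and integer $N_0$ there is $N$ with the following property. Let $G$ be $H$-minor-free, and let $L$ assign lists of size three. Every partial $L$-coloring of weak diameter at most $N_0$ extends to an $L$-coloring of $G$ of weak diameter at most $N$.

The main theorem of [2] is the case of the empty precoloring. The hypothesis on the precoloring is clearly necessary. By the Hex lemma, three cannot be replaced by two for any nonplanar $H$. Our proof does not use the coloring theorems of [2] or [7], and needs no discharging.

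**Theorem 2.** Let $\mathcal G$ be a class of bounded maximum degree. Suppose that for all $G\in\mathcal G$ and $r\ge1$, the graph $G^r$ has a $k$-coloring with clustering at most $S(r)$, where $\log S(r)=o(r\log r)$. Then for each $q$, the graphs $G^q$ with $G\in\mathcal G$ are $k$-choosable with bounded clustering. For bounded-degree classes, this applies

1. with $k=3$ if the layered treewidth is bounded;
2. with $k=d+1$ if the Assouad–Nagata dimension is at most $d$;
3. with $k=3$ if a fixed minor is excluded.

Item 1 proves Conjecture 6.1 of [2]. Item 3 extends [2, Corollary 1.3] to all powers. The next theorem, with $k=3$, disproves Conjecture 6.2.

**Theorem 3.** For all $k,N\ge1$ there are a graph of layered treewidth at most $k$ and lists of size $k$ such that every coloring from the lists has weak diameter at least $N$.

Sections 2–6 prove Theorem 1. The main step is the planar case. There we spend one color from each list to control components inside certain bands of breadth-first layers. The two remaining colors suffice to cut almost all paths across these bands, and what is left has bounded treewidth. Sections 7 and 8 prove Theorems 2 and 3 and can be read independently.

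## 2. Preliminaries

"Bounded" means bounded in terms of the parameters of the statement at hand. Let $N^r[S]$ be the set of vertices at distance at most $r$ from $S$, and let $N(S)=N^1[S]\setminus S$. An $A$–$B$ path meets $A$ only in its first vertex and $B$ only in its last.

Given nonempty lists, call a vertex *fixed* if its list has size one, and *free* otherwise. An *instance* is a graph with lists in which adjacent fixed vertices have different colors. It is a *$k$-instance* if all free vertices have lists of size $k$. We use two elementary observations.

**(O1)** Contracting the monochromatic components of a precoloring to fixed vertices produces an instance. If these components have weak diameter at most $N_0$, a coloring of the instance with weak diameter $N$ lifts to a coloring of weak diameter at most $(N+1)(N_0+1)$.

**(O2)** A connected set covered by $s$ balls of radius $r$ has weak diameter at most $s(2r+1)$. Consequently, suppose $K$ is connected, $Z$ is covered by $s$ balls of radius $r$, and each component of $G[K\setminus Z]$ has weak diameter at most $d$. Then $\operatorname{diam}_G K\le\max\{d,\,s(2r+2d+3)\}$.

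In a connected graph with a root, the *level* of a vertex is its distance from the root. The sets $V_{\le i}$ and $V_{\ge i}$ are defined by level. We use these facts about graphs of Euler genus at most $g$.

**(F1)** They have no $K_{3,2g+3}$ minor, by Euler's formula.

**(F2)** If the radius is at most $r$, the treewidth is less than $(2g+3)(2r+1)$. This holds because the layered treewidth is at most $2g+3$ [5, Theorem 12].

**(F3)** If the graph is connected and rooted, it can be made planar by deleting a set with at most $2g$ vertices on each level [4, Lemma 21].

A graph is *$k$-almost embeddable* if, after deleting at most $k$ *apex* vertices, it has the form $G_0\cup G_1\cup\dots\cup G_s$ with $s\le k$, where:

* $G_0$ is embedded in a surface of Euler genus at most $k$, with disjoint facial cycles $F_1,\dots,F_s$.
* $G_1,\dots,G_s$ are disjoint, and $V(G_i)\cap V(G_0)=V(F_i)$.
* Each $G_i$ with $i\ge1$ has bags $\Omega_x\ni x$ of size at most $k+1$, indexed by $x\in V(F_i)$. They cover its vertices and edges, and the bags containing any one vertex index a connected subgraph of $F_i$.

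**(F4)** For every $H$ there is $k$ such that every $H$-minor-free graph has a tree-decomposition of adhesion at most $k$ whose torsos are subgraphs of $k$-almost embeddable graphs [12]. See [3, Section 3] for this formulation.

Here the *adhesion* is the largest size of an intersection of adjacent bags. A *torso* is obtained from the subgraph induced by a bag by making these intersections cliques.

## 3. Tree-decompositions

The gluing lemma of [2] requires the precolored vertices in each bag to be close to a bounded set. We need to remove this restriction. As in [1, 2], we surround adhesion sets by concentric layers, each forbidding one color.

Let $(G,L)$ be an instance with lists of size at most $m$. Let $(X_t)$ be a rooted tree-decomposition of adhesion at most $p$, where $p\ge1$. Let $G_t$ be induced by the bags at $t$ and its descendants. Let $A_t$ be the intersection of $X_t$ with its parent bag, with $A_t=\emptyset$ at the root. Put $\rho=2mp+1$.

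**Construction.** For each node $t$ we define disjoint sets $S_1(t),\dots,S_{p+1}(t)$, with union $Y_t$. At the root they are empty.

For a child $u$ of $t$, let $j=j(u)$ be the largest index with $S_j(t)\cap A_u=\emptyset$. It exists because $|A_u|\le p$. Put $Z_u=\bigcup_{i>j}S_i(t)$, and let $d_u$ denote distance from $A_u\setminus Z_u$ in $G_u-Z_u$. Define
$$B_u=\{v:d_u(v)\le j\rho\},\qquad W_u=\{v:(j-1)\rho+2\le d_u(v)\le j\rho\}.$$
Set $S_i(u)=S_i(t)$ for $i>j$, set $S_j(u)=B_u$, and set $S_i(u)=\emptyset$ for $i<j$.

Thus $A_u\subseteq Y_u=Z_u\cup B_u$. Each $B_u$ is covered by $p$ balls of radius $(p+1)\rho$. By (O2), its connected subsets have weak diameter at most some $\lambda=\lambda(m,p)\ge1$.

We claim that for every proper descendant $u$ of $t$,
$$Y_t\cap V(G_u)\subseteq Y_u\setminus W_u. \tag{1}$$
By induction it suffices to consider a child $u$. Let $v\in S_i(t)\cap V(G_u)$. If $i>j(u)$, then $v\in Z_u$ and we are done. Otherwise, note that $S_i(t)=B_s$ for a node $s$ with $j(s)=i$, where $s$ is $t$ or an ancestor of $t$. So $S_i(t)$ contains a path of length at most $i\rho$ from $v$ to $A_s$. This path avoids $Z_u$, and it reaches $A_u$ before it can leave $G_u$. Hence $i\ne j(u)$ and $d_u(v)\le(j(u)-1)\rho$, which proves (1).

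Since $W_u\subseteq Y_u$ and $W_u\subseteq V(G_u)\setminus A_u$, the sets $W_u$ are pairwise disjoint by (1).

The set $W_u$ consists of $2mp$ distance layers. Reserve two consecutive layers for each color that occurs in a list on $A_u$, and delete that color from the free vertices in those layers. Call the resulting lists $L'$. Each free vertex has lost at most one color.

Every monochromatic edge has a free end. Therefore, in every $L'$-coloring,
$$\text{a monochromatic path in }G_u-Z_u\text{ starting in }A_u\text{ stays in }B_u. \tag{2}$$

The *top* of a connected set $K$ is the node nearest the root whose bag meets $K$. Statement (2) has the following consequence.

**(3)** Suppose $K$ is monochromatic and connected, $u$ is a proper descendant of its top, and $K\cap Z_u=\emptyset$. Then each component of $G[K\cap V(G_u)]$ meets $A_u$ and lies in $B_u$.

**Lemma 4.** Consider an $L'$-coloring. Suppose $\operatorname{diam}_G(K\cap X_t)\le d$ for every $t$ and every monochromatic connected $K\subseteq V(G_t)\setminus Y_t$. Then the weak diameter of the coloring is bounded in terms of $d,m,p$.

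*Proof.* We show by induction on $i=0,\dots,p+1$ that there is a bound $D_i$ on $\operatorname{diam}_G K$ whenever $K$ is monochromatic and connected, has top $t$, and avoids $\bigcup_{i'>i}S_{i'}(t)$. The case $i=p+1$ is the lemma.

For $i=0$, applying (3) to the children of $t$ gives $D_0=d+2\lambda$.

For $i\ge1$, let $K'$ be a component of $G[K\setminus S_i(t)]$, with top $t'$. Consider the nodes $u\ne t$ on the tree path from $t$ to $t'$.

* If they all have $j(u)<i$, then $S_{i'}(t')=S_{i'}(t)$ for all $i'\ge i$. Hence $\operatorname{diam}_G K'\le D_{i-1}$.
* Otherwise take the first $u$ with $j(u)\ge i$. Then $Z_u\subseteq\bigcup_{i'>i}S_{i'}(t)$, so (3) gives $K'\subseteq B_u$. Hence $\operatorname{diam}_G K'\le\lambda$.

Now apply (O2) with $Z=S_i(t)$. ∎

**Corollary 5.** In a 3-instance of treewidth at most $w$, one can delete one color from each free list so that *every* coloring from the remaining lists has weak diameter bounded in terms of $w$.

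*Proof.* Use the construction with $m=3$ and $p=w+1$, and shrink the free lists of $L'$ to size two. If a set $K$ as in Lemma 4 meets $X_t$, its top is $t$, because $A_t\subseteq Y_t$. By (3), it is covered by the balls of radius $\lambda$ around the vertices of $X_t$. Apply (O2) and Lemma 4. ∎

The next corollary is a variant of [2, Theorem 1.4].

**Corollary 6.** Consider a partial coloring of $G$ with weak diameter at most $N_0$, whose set $U$ of uncolored vertices has lists of size three. Suppose that a subgraph of treewidth at most $w$ contains $U$, all edges incident with $U$, and all monochromatic components with a neighbor in $U$. Then the coloring extends with weak diameter bounded in terms of $w,N_0$.

*Proof.* Take the subgraph consisting exactly of the listed objects. Contract its monochromatic components, color it by Corollary 5, and lift as in (O1), measuring distances in $G$. Every resulting monochromatic component of $G$ either is an old component or is contained in this subgraph. ∎

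An *augmentation* of a graph $R$ is obtained by adding an independent set $I$ of new vertices, each having a clique of $R$ as its neighborhood. Call $R$ *$N$-good* if the following holds. Every 3-instance on a subgraph $J$ of an augmentation of $R$, in which the vertices of $I$ are free, has a coloring of weak diameter at most $N$ in $J$.

**Lemma 7.** Suppose $G$ has a tree-decomposition of adhesion at most $p$ with $N$-good torsos. Then every 3-instance on $G$ has a coloring with weak diameter bounded in terms of $p,N$.

*Proof.* Use the construction with $m=3$. For each node $t$, build a graph $J_t$ from $G[X_t\setminus Y_t]$ as follows. For every child $u$ and every component $C$ of $G[B_u\setminus Y_t]$, put $P=V(C)\cap A_u$. Let $I_C$ consist of the vertices of $C-A_u$ adjacent to a fixed vertex of $P$ and free themselves. Add $I_C$ to $J_t$, and join every free vertex of $P\cup I_C$ to all other vertices of $P$.

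No new edge joins two fixed vertices. Thus $J_t$ is a 3-instance on a subgraph of an augmentation of the torso. The ends of each of its edges are at distance at most $\lambda$ in $G$.

We have $V(J_t)\subseteq V(G_t)\setminus Y_t$. For each child $u$, the vertices of $J_t$ in $G_u$ satisfy $d_u\le1$, so they lie in $Y_u\setminus W_u$. By (1), the sets $V(J_t)$ are therefore pairwise disjoint and avoid every $W_s$. Color each $J_t$ with weak diameter at most $N$, and color the remaining vertices arbitrarily from $L'$. This is an $L'$-coloring.

Take a monochromatic path in $G_t-Y_t$ with both ends in $X_t$, and split it at its vertices in $X_t$. By (2), each piece of length at least two lies in one component $C$ as above, with both ends in $P$. If one end is free, the ends are adjacent in $J_t$. Otherwise the second vertex of the piece is free, belongs to $I_C$, and is adjacent in $J_t$ to both ends.

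So the ends of the whole path lie in one monochromatic component of $J_t$. Lemma 4 applies with $d=\lambda N$. ∎

## 4. Two lemmas on surfaces

In this section $G$ has Euler genus at most $g$.

**Lemma 8.** Let $A,B,C$ be connected sets such that $A$, $B$ and $N^r[C]$ are pairwise disjoint. In a family of disjoint $A$–$B$ paths, suppose at most $s$ paths meet $C$. Then at most $s+(2g+2)r$ paths meet $N^r[C]$.

*Proof.* For $i<r$, suppose $n$ paths meet $N^{i+1}[C]$ but not $N^i[C]$. Their interiors, together with $A$, $B$ and $N^i[C]$, form a $K_{3,n}$ minor. By (F1), $n\le2g+2$. ∎

**Lemma 9.** Let $G$ be connected and rooted, let $G'\subseteq G$, and let $\pi,s\ge1$ be integers. Suppose that for every $j\ge0$ and every component $B$ of $G[V_{\ge(j+1)\pi}]$, the graph $G'$ has at most $s$ disjoint $V_{\le j\pi}$–$B$ paths. Then the treewidth of $G'$ is bounded in terms of $g,\pi,s$.

*Proof.* A *bramble* is a family of connected sets, any two of which have connected union. Its *order* is the least size of a set meeting all its members. The maximum order of a bramble is the treewidth plus one [13].

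Fix a bramble in $G'$ of order greater than $s$. Call a vertex set *small* if the bramble members meeting it can be hit by $s$ vertices. Singletons are small, and $V(G)$ is not.

For each $j$ and $B$ as in the statement, Menger's theorem gives at most $s$ vertices meeting all $V_{\le j\pi}$–$B$ paths in $G'$. Hence $V_{\le j\pi}$ or $B$ is small.

Take the least $j$ for which $V_{\le j\pi}$ is not small, so $j\ge1$. In $G$, contract $V_{\le(j-1)\pi}$ and each component of $G[V_{\ge(j+1)\pi}]$. All these sets are small. The resulting minor has radius at most $2\pi$, so its treewidth $w$ is bounded by (F2). The image of our bramble is a bramble, and so is hit by $w+1$ vertices. Each has a small preimage, so the original order is at most $s(w+1)$. ∎

## 5. Planar graphs

We first show that two colors per free vertex suffice to cut between two terminals. Fixed vertices are always regarded as colored.

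**Lemma 10.** Consider a 2-instance on $G$ in which every edge joins a free vertex to a fixed vertex. Let $a,b$ be fixed vertices at distance at least four such that $G+ab$ is planar. Then there are a partial coloring from the lists and a set $E$ of edges meeting every $a$–$b$ path, such that the ends of each edge of $E$ are colored differently and lie in $N^{17}[b]\setminus\{a,b\}$.

*Proof.* We may assume that $G$ is connected.

**Step 1: a ladder.** Let $A$ be the vertex set of the component of $G-N^3[b]$ containing $a$, and put $X=N(A)$. Let $B$ be the vertex set of the component of $G-N^2[X]$ containing $b$, and put $Y=N(B)$.

Vertices of $X$ are at distance exactly three from $b$, and vertices of $Y$ are at distance exactly two from $X$. So all of them are free. Let $K$ be the set of vertices with a neighbor in both $X$ and $Y$; these are fixed.

The connected set $B\cup Y$ contains $b$ and avoids $X$, so it avoids $A$. It follows that $A,X,K,Y,B$ are pairwise disjoint. If $x\in X$ and $xhyb$ is a shortest path, then $y\in Y$. Thus every vertex of $X\cup Y$ has a neighbor in $K$. Also $X\cup Y\cup K\subseteq N^5[b]$.

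Contracting $A$ and $B$ in $G+ab$ gives two adjacent vertices whose other neighbors are $X$ and $Y$, respectively. Hence $J=G-(A\cup B)$ can be drawn in a rectangle with $X$ on the top side and $Y$ on the bottom side.

Each vertex of $K$, with its edges to $X\cup Y$, forms a star joining these two sides. Order the centers $h_1,\dots,h_n$ from left to right, and let $X_i\subseteq X$ and $Y_i\subseteq Y$ be the leaves of the $i$th star. By planarity,
$$\max X_i\le\min X_{i+1},\qquad \max Y_i\le\min Y_{i+1}.$$

The stars cover $X\cup Y$ and cut the rectangle into regions. The boundary of a region contains either at most three vertices of $X\cup Y\cup K$, or only vertices of one set
$$T_i=\{\max X_i,\ h_i,\ \max Y_i,\ \min X_{i+1},\ h_{i+1},\ \min Y_{i+1}\}.$$

**Step 2: coloring the ladder.** Label $X$ *upper* and $Y$ *lower*. A color is *split* in a set if it occurs there on both an upper and a lower vertex. We color $X\cup Y$ and label $K$ so that:

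* **(a)** no star edge has ends of equal color and opposite labels;
* **(b)** $\max X_i$ and $\max Y_i$ have different colors;
* **(c)** at most one color is split in each $T_i$.

We process the stars in order, and write $c$ for the coloring. Let $(x,h,y)=(\max X_i,h_i,\max Y_i)$ come from the previous star. For the first star, use a dummy triple with three new colors. By symmetry, assume $h$ is upper. Put $\beta=c(y)$ and $U=\{c(x),c(h)\}$. By (a) and (b), $\beta\notin U$.

Let the next star have center $h'$ of color $\delta$, and leaves $X',Y'$. Let $x',y'$ be the first vertices of these sets, and $x'',y''$ the last. The only leaves that can already be colored are $x'$, if $x'=x$, and $y'$, if $y'=y$. Choose $\alpha\in L(x')\setminus\{\beta\}$, taking $\alpha=c(x)$ if $x'=x$. Each instruction below is consistent with the existing colors.

*Case 1: $\delta=\beta$.* Make $h'$ lower. Color $X'$ avoiding $\beta$, and then color $Y'$ avoiding $c(x'')$. Only $c(y')$ can be split in $T_i$.

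*Case 2: $\delta\ne\beta$, and either $|X'|\ge2$ or $\alpha=\delta$.* Make $h'$ upper and set $c(x')=\alpha$. Color $Y'$ avoiding $\delta$, and then color $X'\setminus\{x'\}$ avoiding $c(y'')$. Again only $c(y')$ can be split.

In the remaining cases, $X'=\{x'\}$ and $\delta\notin\{\alpha,\beta\}$.

*Case 3: $y'$ has, or can be given, a color $\gamma\ne\alpha$ with $|\{\gamma,\delta\}\cap U|\le1$.* Make $h'$ lower. Set $c(x')=\alpha$ and $c(y')=\gamma$, and color the rest of $Y'$ avoiding $\alpha$. The split colors are those in $\{\gamma,\delta\}\cap U$.

*Case 4: otherwise.* Then $y'\ne y$, since otherwise $\gamma=\beta$ would satisfy Case 3. Moreover, $L(y')=\{\alpha,\gamma\}$ and $U=\{\gamma,\delta\}$ for some $\gamma$. Thus $\alpha\notin U$, so $x'\ne x$. Make $h'$ upper and set $c(y')=\alpha$. Color the rest of $Y'$ avoiding $\delta$, and then color $x'$ avoiding $c(y'')$. Only $c(x')$ can be split.

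In every case (a), (b) and (c) hold.

**Step 3: the regions.** Let $Q$ be the vertex set of a component of $J-(X\cup Y\cup K)$, and put $T=N_G(Q)\subseteq X\cup Y\cup K$. By Steps 1 and 2, $|T|\le6$ and at most one color is split in $T$.

List the colors on $T$ as $\gamma_1,\gamma_2,\dots$, with the split color first if there is one. Let $d$ denote distance from $T$ in $G[Q\cup T]$. Color the free vertices of $Q$ with $d\le12$, avoiding $\gamma_i$ when $d\in\{2i-1,2i\}$. Every edge has a free end, so a monochromatic path in $G[Q\cup T]$ starting in $T$ stays within $d\le11$.

Label $v\in Q$ upper if a monochromatic path joins an upper vertex of $T$ to $v$ and has all its other vertices in $Q$. Label the rest of $Q$ lower.

An upper–lower edge with an end in $Q$ has $d\le12$ at both ends, so both ends are colored. Suppose their colors agree. By the definition of the labels, the lower end lies in $T$. We obtain a monochromatic path between oppositely labeled vertices of $T$, with nonempty interior in $Q$. Its color is $\gamma_1$.

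No free vertex of $Q$ with $d\le2$ has color $\gamma_1$. Hence the second vertex of the path is fixed, and the third is its other end. The two ends are then free, so one lies in $X$ and the other in $Y$. This puts the middle vertex in $K$, a contradiction.

Finally, label $A$ upper and $B$ lower. The set $E$ of all upper–lower edges has the required properties. ∎

**Proposition 11.** There is an absolute constant $N_1$ such that every planar 3-instance has a coloring of weak diameter at most $N_1$.

*Proof.* Delete all edges between fixed vertices. Replace each edge $uv$ between free vertices by three paths of length two, whose middle vertices are fixed with the three colors of $L(u)$. This preserves planarity and monochromatic connectivity, and does not decrease distances. So we may assume that every edge joins a free vertex to a fixed one, and that $G$ is connected with a fixed root. The fixed vertices are now those of even level.

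**Shrinking the lists.** Let $Z$ consist of the vertices whose level is within 20 of some number $120j+60$. Contracting the lower levels and using (F2) shows that each component of $G[Z]$ has bounded treewidth. Apply Corollary 5 to $G[Z]$ to get sublists of size two. Choose arbitrary sublists of size two for the other free vertices.

**Cuts.** Fix $j\ge0$. Put $A=V_{\le120j}$ and $\ell=120j+60$, and let $\mathcal B$ be the family of vertex sets of components of $G[V_{\ge\ell}]$.

For $B\in\mathcal B$, contract $A$ and $B$ to fixed vertices $a$ and $b$. Delete the set $\Gamma_B$ of the 59 interior vertices of a shortest $a$–$b$ path. The edge $ab$ can now be added in the plane, so Lemma 10 applies with the sublists.

We obtain an edge set $E_B$, with set of free ends $D_B$, and a coloring $c_B$ of $D_B$, such that:

* every $A$–$B$ path meets $\Gamma_B$ or uses an edge of $E_B$;
* the ends of each edge of $E_B$ have different colors under $c_B$ and the fixed colors;
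* $D_B\subseteq N^{17}[B]\setminus B$, so the levels in $D_B$ are within 17 of $\ell$.

**Overlaps.** The sets $D_B$ may overlap. Let $M$ be obtained from $G$ by contracting $A$ and every member of $\mathcal B$. We identify vertices of $M$ with vertex sets of $G$. By (F2), $M$ has a rooted tree-decomposition whose bags have size at most an absolute constant $w_0$.

Order $\mathcal B$ by nondecreasing depth of the highest bag containing each member. Let $\Sigma_B$ be this bag for $B$, with $B$ removed. Every path in $M$ from an earlier member $B'$ to $B$ meets $\Sigma_B$. Indeed, either $B'\in\Sigma_B$, or $B'$ occurs in no bag of the subtree rooted at this bag. In the second case the path meets the adhesion set to the parent, which does not contain $B$.

Give each vertex of $\bigcup_B D_B$ its color under $c_B$, for the first $B$ whose set $D_B$ contains it. Do this for every $j$. Together with the fixed vertices, this is a partial coloring of bounded weak diameter, because each nontrivial monochromatic component lies in $Z$.

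Let $G'$ be obtained by deleting the edges whose ends are both colored, with different colors. By Corollary 6, it remains to bound the treewidth of $G'$.

**Treewidth.** We verify the hypothesis of Lemma 9 with $\pi=120$. Fix $j$ and a component $B^+$ of $G[V_{\ge\ell+60}]$, contained in $B\in\mathcal B$. Let $\mathcal P$ be a family of disjoint $A$–$B^+$ paths in $G'$.

All but 59 of these paths use an edge of $E_B$. Since that edge survives in $G'$, its free end $v$ lies in $D_B\cap D_{B'}$ for some earlier $B'$. There are paths of length at most 17 from $v$ to $B$ and to $B'$. Hence $v\in N^{17}[C]$ for some $C\in\Sigma_B$.

Such a set $C$ is either a single vertex with level in $[\ell-34,\ell-1]$, or a member of $\mathcal B\setminus\{B\}$. In both cases, $N^{17}[C]$ avoids $A\cup B^+$.

At most 118 paths of $\mathcal P$ meet $C$. This is clear for a single vertex. If $C\in\mathcal B\setminus\{B\}$, each path meeting $C$ contains a $C$–$B$ subpath that avoids $A$ and meets $N^{59}[A]=V_{\le\ell-1}$. Lemma 8, with terminals $C,B$ and center $A$, bounds the number of these subpaths by $2\cdot59$.

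A second application of Lemma 8 shows that at most $118+2\cdot17=152$ paths of $\mathcal P$ meet $N^{17}[C]$. Therefore $|\mathcal P|\le59+152w_0$, as required. ∎

## 6. Proof of Theorem 1

As in [2], we handle vortices by extending a precoloring within a subgraph of bounded treewidth. The same argument also handles the genus.

**Proposition 12.** Every $k$-almost embeddable graph $R$ is $N$-good for some $N=N(k)$.

*Proof.* Let $R^+$ be an augmentation with added set $I$. Consider a 3-instance on $J\subseteq R^+$ in which the vertices of $I$ are free. By (O2), we may delete the apex vertices and color them arbitrarily at the end. So assume $R=G_0\cup\dots\cup G_s$.

Form $G^*$ from $G_0$ by adding a root $o$ adjacent to all vertices of $F_1,\dots,F_s$, and to one vertex of each component containing no $F_i$. This graph is connected. Joining the faces $F_i$ by handles shows that its Euler genus is at most $3k$.

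By (F3), there is a set $Q_0\ni o$, with at most $6k$ vertices on each positive level, such that $G^*-Q_0$ is planar. Put
$$Q=(Q_0\setminus\{o\})\cup V(G_1)\cup\dots\cup V(G_s).$$
Then $R-Q$ is planar.

*Claim. The treewidth of $R^+[N^r_{R^+}[Q]]$ is bounded in terms of $k,r$.*

Let $G'=G^*[N^{r+1}_{G^*}[Q_0]]$ and $\pi=4r+8$. A path in $G'$ from level $j\pi$ to level $(j+1)\pi$ has a vertex on the middle level. That vertex is within distance $r+1$ of one of at most $6k(2r+3)$ vertices $q\in Q_0$. Each corresponding ball $N^{r+1}[q]$ lies strictly between the two end levels. Lemma 8 with $C=\{q\}$ therefore verifies the hypothesis of Lemma 9, and $G'$ has bounded treewidth.

The graph $G'$ contains every $F_i$. In a tree-decomposition of $G'$, replace each $x\in V(F_i)$ by $\Omega_x$. This gives a tree-decomposition of bounded width of $G'\cup G_1\cup\dots\cup G_s$, which contains $R[N_R^r[Q]]$. The vertices of $I$ have clique neighborhoods. So they shorten no distances, and adding them raises the treewidth by at most one. This proves the claim.

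Now color $J-Q-I$ by Proposition 11. Each vertex of $I$ has at most four neighbors in $J-Q$, since these form a clique in the planar graph $R-Q$. Give it a color from its list that appears on at most one of these neighbors. We obtain a coloring of $J-Q$ with weak diameter at most $N_1+2$.

Uncolor the free vertices that have a neighbor in $Q$, and color the fixed vertices in $Q$. Each of the latter is a singleton monochromatic component, so the weak diameter remains at most $N_1+2$. The uncolored vertices, and all monochromatic components adjacent to them, lie in $N^{N_1+4}_{R^+}[Q]$. The claim and Corollary 6 complete the coloring. ∎

*Proof of Theorem 1.* Contract the monochromatic components of the precoloring. The result is an $H$-minor-free 3-instance. By (F4), Proposition 12 and Lemma 7, it has a coloring with weak diameter bounded in terms of $H$. Lift this coloring by (O1). ∎

## 7. Bounded degree: proof of Theorem 2

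The following lemma confines all colors at once, at the cost of one color per vertex. Its count of increasing paths is familiar from the analysis of random greedy algorithms [11].

**Lemma 13.** Let $G$ have maximum degree at most $\Delta$ and lists of size $k$. Let $A\subseteq V(G)$ satisfy $|A|(k\Delta)^\ell<\ell!$. Then one can delete at most one color from each list in $N^\ell[A]$ so that the following holds. Every connected set that meets $A$, and whose vertices all retain a common color, lies in $N^\ell[A]$.

*Proof.* Order the colors as $c_1,\dots,c_n$, uniformly at random. Put $W_0=A$ and
$$W_i=W_{i-1}\cup\{v\in N(W_{i-1}):c_i\in L(v)\}.$$
Delete $c_i$ from the lists of the vertices in $W_i\setminus W_{i-1}$. Each vertex loses at most one color. No vertex of $N(W_{i-1})$ retains $c_i$, so a connected set that meets $A$ and retains $c_i$ lies in $W_{i-1}$. It suffices to find an order with $W_n\subseteq N^\ell[A]$.

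Each vertex of $W_n\setminus A$ has a neighbor that entered at an earlier step. So if $W_n\not\subseteq N^\ell[A]$, there are a path $v_0v_1\dots v_\ell$ with $v_0\in A$ and distinct colors $\gamma_i\in L(v_i)$, for $1\le i\le\ell$, that appear in increasing order. There are at most $|A|(k\Delta)^\ell$ choices of a path and distinct colors. Each choice is increasing with probability $1/\ell!$. Hence some order has no increasing choice. ∎

*Proof of Theorem 2.* The class of $q$th powers also has bounded degree, and satisfies the hypothesis with $S(qr)$ in place of $S(r)$. So assume $q=1$.

Let $\Delta$ bound the degree. Since $\log S(2\ell)=o(\ell\log\ell)$, we can choose $\ell$ with
$$S(2\ell)(k\Delta)^\ell<\ell!.$$
Take a $k$-coloring of $G^{2\ell}$ with clustering at most $S(2\ell)$ and color classes $U_1,\dots,U_k$. Call its monochromatic components *clusters*.

Apply Lemma 13, always with the original lists, to each cluster in $U_1,\dots,U_{k-1}$, and perform all the deletions. Distinct clusters $A$ within one $U_i$ have disjoint sets $N^\ell[A]$. So each vertex loses at most $k-1$ colors. Give it any remaining color.

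A monochromatic component that meets a cluster $A\subseteq U_i$ with $i<k$ lies in $N^\ell[A]$. Every other component lies in $U_k$, and hence in one cluster. The clustering is thus at most $S(2\ell)(\Delta+1)^\ell$.

It remains to check the three applications.

1. Graphs of layered treewidth $w$ and maximum degree $\Delta$ are 3-colorable with clustering $O(w^3\Delta^2)$. Their $r$th powers have layered treewidth less than $2rw\Delta^{\lfloor r/2\rfloor}$. Both statements are in [3, Section 2]. Applying the first to $G^r$ gives $S(r)=2^{O(r)}$.
2. Assouad–Nagata dimension at most $d$ means that each $G^r$ has a $(d+1)$-coloring whose monochromatic components have weak diameter $O(r)$ in $G$. With bounded degree, this gives $S(r)=2^{O(r)}$.
3. Classes excluding a minor have Assouad–Nagata dimension at most two [9], so item 2 applies. ∎

## 8. Unbounded degree: proof of Theorem 3

We encode an on-line coloring game in a graph, in the spirit of the game graphs of Krawczyk and Walczak [8].

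Let $F$ be the complete $k$-ary tree of height $N$, with leaves at height zero. List its nodes in postorder as $x_1,\dots,x_n$, so that each node and its descendants form an interval ending at that node. Give the leaves pairwise disjoint lists of size $k$.

A *play* is a sequence of colors $(c_1,\dots,c_i)$, with $0\le i\le n$, such that for each $j\le i$:

* if $x_j$ is a leaf, then $c_j$ belongs to its list;
* otherwise, $c_j$ is the color given to a child of $x_j$.

The children of a node receive distinct colors, because these come from disjoint sets of leaves. So every play of length less than $n$ has exactly $k$ possible next colors.

**The graph.** The vertices of $G$ are the plays of length less than $n$. A play $p$ of length $i-1$ *represents* $x_i$. Its list consists of its $k$ possible next colors. Join $p$ to its prefixes that represent children of $x_i$. Put $p$ in the layer indexed by the height of $x_i$. Every edge then joins consecutive layers.

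**Layered treewidth.** Use the prefix tree of the plays as the decomposition tree. If $p$ represents $x_i$, its bag consists of $p$ and those prefixes that represent a node $x_j$, with $j<i$, whose parent has index at least $i$.

The bag of $p$ contains every edge from $p$ to a prefix. A play representing $x_j$ occurs in its own bag and in the bags of its extensions, up to those representing the parent of $x_j$. These bags form a subtree, so we have a tree-decomposition.

By the postorder property, each nonroot node represented in the bag of $p$ is a child of $x_i$ or of an ancestor of $x_i$. There are at most $k$ such nodes at each height. Hence the layered treewidth is at most $k$.

**Colorings.** Let $\varphi$ be any coloring of $G$ from the lists. Let $p_1$ be the empty play, and obtain $p_{i+1}$ by appending $\varphi(p_i)$ to $p_i$. The vertices $p_1,\dots,p_n$ form a copy of $F$ in which every internal node has the color of one of its children.

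Following such children from the root gives a monochromatic path from layer $N$ to layer $0$. Its ends are at distance at least $N$ in $G$. ∎
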